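# A short proof of the classification of Choquet–Deny Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bénard and Frisch proved that a connected Lie group is Choquet–Deny if and only if every element of its commutator subgroup has a bounded conjugacy class, and that otherwise it carries a symmetric adapted non-Liouville measure. We give a short proof of the full statement. Sufficiency needs no induction and no structure theory. For necessity, the measure is a weak limit of finitely supported measures obtained by iterating one lemma, and the Lie theory reduces to two direct computations.

## 1. Introduction

Let $\mu$ be a probability measure on a Lie group $G$. A bounded Borel function $f$ is *harmonic* if $f(x)=\int f(xg)\,d\mu(g)$ for Haar-almost every $x$. The measure is *Liouville* if every such function is almost everywhere constant. It is *adapted* if its support generates a dense subgroup. The group is *Choquet–Deny* if every adapted measure is Liouville. *Bounded* means relatively compact, and $[u,v]=uvu^{-1}v^{-1}$.

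**Theorem** (Bénard–Frisch [BF, Theorem 1.3]). *For a connected real Lie group $G$, the following are equivalent:*

(i) *$G$ is Choquet–Deny;*

(ii) *every element of $[G,G]$ has a bounded conjugacy class in $G$.*

*If these conditions fail, $G$ carries a symmetric adapted probability measure that is not Liouville.*

### Previous work

Abelian groups are Choquet–Deny [CD]. Azencott [A] solved the analogous classification problem for spread-out measures. Guivarc'h [G] treated nilpotent groups of step two, and nilpotent groups of any step under a moment condition. Countable groups were classified by Jaworski [J] and by Frisch, Hartman, Tamuz and Vahidi Ferdowsi [FHTV]. To my knowledge, the only previous proof of the theorem is that of [BF].

### What is new

The contribution is the proof, which simplifies each of the three parts of the original.

* **Sufficiency (§2).** The proof in [BF] is an induction on dimension. It uses the radical, the nilradical, the Iwasawa decomposition and a chain condition for discrete central subgroups. We replace all of this by recurrence on a compact group and the Hewitt–Savage law. The only substantive Lie-theoretic input is that $\ker\operatorname{Ad}$ is the centre.
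* **The measure (§3).** The proof in [BF] uses a coded fractal measure, a lemma on records from [FHTV], a multiscale cancellation argument and Foguel's 0–2 law. We use a one-step lemma about a walk with a geometric lifetime. The resulting measure has full support, and the harmonic function is written down directly.
* **Switching elements (§4).** The five constructions in [BF], and the reductions between them, are replaced by one dichotomy and two constructions.

Several ideas are borrowed, although every lemma is proved here. Lemma 1 is [BF, Lemma 3.5], and belongs to the method of periods of Azencott, Guivarc'h and Raugi. The idea of showing that accumulation sets are non-random is also in [BF]. Our switchable tuples are a variant of their simultaneous escape property. Lemma 7 and the two kinds of switching element in §4 are adapted from [BF, §4]. The use of rare switching steps to obtain non-Liouville measures is due to [FHTV], and its pathwise form to Erschler and Kaimanovich [EK].

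### Standard facts used

From probability we use martingale convergence, the abelian Choquet–Deny theorem, and the following two facts.

* **(P1)** An event that depends on an i.i.d. sequence and is invariant under finite permutations has probability 0 or 1 (Hewitt–Savage [HS]).
* **(P2)** On a complete separable metric space, the Prokhorov distance $\operatorname{dist}$ between probability measures is complete and metrizes weak convergence. It satisfies $\operatorname{dist}(\nu,\nu')\le\sup_B|\nu(B)-\nu'(B)|$. Weak convergence passes to finite products. The map $\nu\mapsto\nu(B)$ is lower semicontinuous for open $B$ and upper semicontinuous for closed $B$. See [B].

For a connected Lie group $G$ with Lie algebra $\mathfrak g$, radical $\mathfrak r$ and nilradical $\mathfrak n$, we use these textbook facts [HN, V, P].

* **(L1)** A connected nilpotent Lie group has a largest compact subgroup. This subgroup is a central torus, and the quotient by it is simply connected. In a simply connected nilpotent group, $\exp$ is a diffeomorphism and multiplication is polynomial in exponential coordinates.
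* **(L2)** We have $\mathfrak g=\mathfrak s\oplus\mathfrak r$ as vector spaces for some semisimple subalgebra $\mathfrak s$, and $[\mathfrak g,\mathfrak r]\subset\mathfrak n$. The group $[G,G]$ is the connected subgroup with Lie algebra $[\mathfrak g,\mathfrak g]$.
* **(L3)** If $G$ is amenable, its quotient by the radical is compact. By Weyl's theorem, every connected Lie group with Lie algebra $\mathfrak s$ is then compact.

Throughout, $w_0=e$ and $w_n=g_1\cdots g_n$ denote a random walk with i.i.d. steps. We write $\mathbb P_\nu$ when the step law $\nu$ needs to be specified.

## 2. Sufficiency

Assume (ii), and let $\mu$ be adapted. Call a bounded harmonic function $f$ *regular* if it is harmonic at every point and
$$\sup_x|f(hx)-f(x)|\to0\quad\text{as }h\to e.\tag{1}$$
For $\varphi\in C_c(G)$ and bounded harmonic $f$, the left convolution $\varphi*f$ is regular. These convolutions approximate $f$ in $L^1_{\rm loc}$. So it suffices to show that a regular $f$ is constant.

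For each $x$, the sequence $f(xw_n)$ is a bounded martingale. By (1) and separability, almost surely the limit
$$F(x)=\lim_n f(xw_n)$$
exists for all $x$ simultaneously. Moreover $f(x)=\mathbb E F(x)$.

A *period* of a function $\phi$ on $G$ is an element $y$ with $\phi(xy)=\phi(x)$ for all $x$. The periods of a continuous function form a closed subgroup. A non-random element that is almost surely a period of $F$ is a period of $f$.

For $c\in G$, let $\operatorname{Acc}(c)$ be the random set of subsequential limits of $w_ncw_n^{-1}$.

**Lemma 1.** *For $\mu\otimes\mu$-almost every $(u,v)$, almost surely every point of $\operatorname{Acc}([u,v])$ is a period of $F$.*

*Proof.* Orthogonality of martingale increments gives, for each $x$,
$$\sum_n\mathbb E\iint\big(f(xw_nuv)-f(xw_n)\big)^2d\mu(u)\,d\mu(v)=\sum_n\big(\mathbb Ef(xw_{n+2})^2-\mathbb Ef(xw_n)^2\big)\le2\|f\|_\infty^2 .$$
Hence for almost every $(u,v)$, almost surely, both $f(xw_nuv)$ and $f(xw_nvu)$ tend to $F(x)$. This holds first for $x$ in a countable dense set, and then for all $x$ by (1).

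With $c=[u,v]$ we have
$$xw_nuv=x\,(w_ncw_n^{-1})\,w_nvu .$$
Apply $f$ and pass to a subsequence along which $w_ncw_n^{-1}\to y$. By (1), $F(x)=F(xy)$. ∎

Let $C$ be the set of commutators of the pairs $(u,v)$ for which Lemma 1 holds, and let $D=\overline{[G,G]}$. These pairs include a dense subset of $(\operatorname{supp}\mu)^2$, and $\mu$ is adapted. So $G$ is abelian modulo the closed normal subgroup generated by $C$. In other words,
$$\text{the conjugates of elements of }C\text{ generate a dense subgroup of }D.\tag{2}$$

**Lemma 2.** *Let $c\in[G,G]$ and $g\in G$. Almost surely $\operatorname{Acc}(c)$ contains $gcg^{-1}z$ for some, possibly random, central element $z$.*

*Proof.* First recall why an adapted walk on a compact metrizable group almost surely accumulates at every point. The closed semigroup generated by the support is compact, hence a group, hence the whole group. So a given nonempty open set is hit with positive probability from every starting point. By compactness, there are $r$ and $\delta>0$ such that it is hit within $r$ steps with probability at least $\delta$ from every starting point. By the Markov property it is hit infinitely often.

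Now let $E\subset\operatorname{End}(\mathfrak g)$ be the span of the operators $\operatorname{Ad}(hch^{-1})$, $h\in G$. Let $\rho$ be the representation of $G$ on $E$ by conjugation. The spanning set is invariant, and it is bounded by (ii). Therefore $\overline{\rho(G)}$ is a compact group.

Almost surely, then, $\rho(w_n)\to\rho(g)$ along a subsequence. By (ii), along a further subsequence $w_ncw_n^{-1}$ converges to some $y$. We get $\operatorname{Ad}(y)=\operatorname{Ad}(gcg^{-1})$, and $\ker\operatorname{Ad}$ is the centre. ∎

**Proof of (ii) ⇒ (i).**

*Step 1: reduction to abelian $D$.* Let $y,y'$ be conjugates of elements of $C$. By Lemmas 1 and 2, almost surely $F$ has periods $yz$ and $y'z'$ with $z,z'$ central. Their commutator is $[y,y']$, which is not random. It is therefore a period of $f$.

The closed subgroup $M$ generated by all these $[y,y']$ is normal, and $D/M$ is abelian by (2). The function $f$ descends to a regular harmonic function on $G/M$, and this group again satisfies (ii). So we may start again with $G/M$, and assume that $D$ is abelian.

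*Step 2: all elements of $D$ are periods.* Let $\Pi$ be the group of periods of $f$, and fix $c\in C$. Permuting finitely many steps changes $w_n$, for large $n$, only by a right factor in $[G,G]$. This factor commutes with $c$.

So, for each open set $O$, the event that $w_ncw_n^{-1}\in O$ infinitely often has probability 0 or 1, by (P1). Letting $O$ range over a countable base, we see that $\operatorname{Acc}(c)$ is almost surely equal to a fixed closed set $X$. By Lemma 1, $X\subset\Pi$.

Splitting off the first step gives $X=g_1Xg_1^{-1}$ almost surely. The normalizer of $X$ is thus a closed subgroup of full $\mu$-measure, so it is $G$.

By Lemma 2, $X$ contains $cz$ for some central $z$. Hence $gcg^{-1}z\in X\subset\Pi$ for all $g$, so the conjugacy class of $c$ lies in the closed coset $\Pi z^{-1}$. The nonempty set $X$ lies in the closure of this class, and also in $\Pi$. Therefore $\Pi z^{-1}=\Pi$, and the class of $c$ lies in $\Pi$.

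By (2), $D\subset\Pi$. So $f$ descends to the abelian group $G/D$, and is constant by the Choquet–Deny theorem. ∎

## 3. Constructing a non-Liouville measure

A *simple word* in $m$ letters is a formal product $x_{i_1}^{\pm1}\cdots x_{i_r}^{\pm1}$ with $r\ge0$ and pairwise distinct indices. For $\mathbf x\in G^m$, let $Y(\mathbf x)$ be the finite set of values of simple words at $\mathbf x$.

Call $\mathbf x$ *switchable* if, for every compact $L\subset G\setminus\{e\}$, there is $\sigma\in G$ such that
$$ZZ^{-1}\cap L=\varnothing,\qquad\text{where }Z=\{e\}\cup\sigma Y(\mathbf x)\cup\sigma^{-1}Y(\mathbf x).\tag{3}$$

**Proposition 3.** *Let $G\neq\{e\}$ be a locally compact second countable group in which switchable tuples are dense in $G^m$ for every $m$. Then $G$ has a symmetric probability measure of full support, with a bounded harmonic function that is $\ge2/3$ on one nonempty open set and $\le1/3$ on another.*

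Fix a complete compatible metric on $G$ and a countable base $B_3,B_4,\dots$ of nonempty open sets. Fix also disjoint compact sets $U,U'$ with nonempty interiors, and put $K=U^{-1}U'$.

Call $A\subset G$ *sparse* if $UA\cap U'A=\varnothing$, or equivalently if $AA^{-1}\cap K=\varnothing$. The set $\{e\}$ is sparse. Since $K$ is closed, every compact sparse set has a compact sparse neighbourhood. We will make the walk stay forever in the closure of a sparse set with probability at least $2/3$.

Let $\tau_k$ be independent of the walk, with $\mathbb P(\tau_k=n)=\frac1k(1-\frac1k)^n$ for $n\ge0$. Define
$$S_k(\nu,A)=\mathbb P_\nu(w_0,\dots,w_{\tau_k}\in A).$$
The next lemma lengthens the lifetime at a summable cost.

**Lemma 4.** *Let $k\ge3$, let $\nu$ be a finitely supported symmetric probability measure, and let $A$ be compact and sparse. There are a finitely supported symmetric probability measure $\nu'$ and a compact sparse set $A'\supset A$ such that:*

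(a) $S_{k+1}(\nu',A')\ge S_k(\nu,A)-\frac1{k(k+1)}$;

(b) $\operatorname{dist}(\nu,\nu')\le2/k^2$;

(c) *$\nu'(B_k)>0$, and $\nu'(B_j)\ge(1-2/k^2)\,\nu(B_j)$ for $3\le j<k$.*

*Proof.* For each $m$, choose a switchable $\mathbf x\in G^m$ with $x_1\in B_k$, in such a way that
$$\nu_m=\frac1{2m}\sum_{i=1}^m\big(\delta_{x_i}+\delta_{x_i^{-1}}\big)\longrightarrow\nu\quad\text{weakly as }m\to\infty .$$
To do so, list the atoms of $\nu$ with asymptotically correct multiplicities, replace the first entry by a point of $B_k$, and perturb the entries slightly.

Let $A^+$ be a compact sparse neighbourhood of $A$. Applying (P2) to the interior of $A^+$, and then Fatou's lemma, gives
$$\liminf_m S_k(\nu_m,A^+)\ge S_k(\nu,A).\tag{4}$$

The compact set $L=(A^+)^{-1}KA^+$ omits $e$, because $A^+$ is sparse. For each $m$, take $\sigma$ and $Z$ as in (3), and put
$$A'=A^+Z,\qquad \nu'=\Big(1-\frac1{k^2}\Big)\nu_m+\frac1{k^2}\cdot\frac{\delta_\sigma+\delta_{\sigma^{-1}}}2 .$$
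The set $A'$ is compact and contains $A$. Condition (3) says exactly that $A'$ is sparse. By (P2), (b) and (c) hold for large $m$.

For (a), draw an infinite i.i.d. sequence of instructions of three types:

* *old*, with probability $1-\frac1k$: multiply by $x_i^{\pm1}$, with uniformly chosen index and sign;
* *new*, with probability $\frac1{k(k+1)}$: multiply by $\sigma^{\pm1}$, with uniformly chosen sign;
* *stop*, with probability $\frac1{k+1}$.

The instructions before the first non-old one produce the $\nu_m$-walk with lifetime $\tau_k$. The instructions before the first stop produce the $\nu'$-walk with lifetime $\tau_{k+1}$. Consider two bad events.

1. The first two non-old instructions are both new. This has probability $1/(k+1)^2$.
2. An index is repeated between the first two non-old instructions. The number of instructions between them has the law of $\tau_k$. So this event has probability at most $\frac1m\mathbb E\binom{\tau_k}2=(k-1)^2/m$.

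Suppose that neither event occurs and that the first walk stays in $A^+$. Then every position of the second walk lies in $A^+$ or in $A^+\sigma^{\pm1}Y(\mathbf x)$, and so in $A'$. Hence
$$S_{k+1}(\nu',A')\ge S_k(\nu_m,A^+)-\frac1{(k+1)^2}-\frac{(k-1)^2}m .$$
Since $\frac1{(k+1)^2}<\frac1{k(k+1)}$, this and (4) give (a) for large $m$. ∎

**Proof of Proposition 3.** Start from $\mu_3=\delta_e$ and $A_3=\{e\}$. Iterating Lemma 4 gives measures $\mu_k$ and increasing sparse sets $A_k$ with
$$S_k(\mu_k,A_k)\ge1-\sum_{j\ge3}\frac1{j(j+1)}=\frac23 .$$
By (b), $\mu_k$ converges weakly to a symmetric probability measure $\mu$. By (c), $\mu(\overline{B_j})\ge\limsup_k\mu_k(B_j)>0$ for every $j$, so $\mu$ has full support.

The set $A=\bigcup_kA_k$ is sparse. For each $n$,
$$\mathbb P_{\mu_k}(w_0,\dots,w_n\in\overline A)\ge S_k(\mu_k,A_k)-\mathbb P(\tau_k<n)\ge\frac23-\frac nk .$$
The event on the left is a closed condition on the first $n$ steps. Let $k\to\infty$, using (P2), and then let $n\to\infty$. We obtain
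$$\mathbb P_\mu(w_n\in\overline A\text{ for all }n)\ge\frac23.\tag{5}$$

For every open set $O$ we have $O\overline A=OA$. So the open sets $W=(\operatorname{int}U)\overline A$ and $W'=(\operatorname{int}U')\overline A$ are disjoint. Define
$$f(x)=\mathbb P_\mu(xw_n\in W\text{ for all large }n).$$
This function is Borel, and conditioning on the first step shows that it is harmonic at every point. By (5), $f\ge2/3$ on $\operatorname{int}U$. Started in $\operatorname{int}U'$, the walk stays in $W'$ with probability at least $2/3$, so $f\le1/3$ there. ∎

## 4. Finding switchable tuples

**Proposition 5.** *Let $G$ be an amenable connected Lie group for which (ii) fails. Then $G$ has a nontrivial quotient Lie group $Q$ such that switchable tuples are dense in $Q^m$ for every $m$.*

First divide $G$ by a compact connected normal subgroup of maximal dimension. The quotient map is proper, so (ii) still fails. We may therefore assume that $G$ has no nontrivial compact connected normal subgroup.

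Let $N$ be the nilradical of $G$, a closed normal subgroup with Lie algebra $\mathfrak n$. Its largest compact subgroup is a torus normal in $G$, hence trivial. By (L1), $N$ is simply connected.

**Lemma 6.** *Either $\operatorname{Ad}([G,G])$ acts nontrivially on $\mathfrak n$, or $[G,G]$ is a closed subgroup isomorphic to a vector space.*

*Proof.* Suppose the action is trivial, so that $[\mathfrak g,\mathfrak g]$ centralizes $\mathfrak n$. Take $\mathfrak s=[\mathfrak s,\mathfrak s]$ as in (L2). By the Jacobi identity,
$$[\mathfrak s,\mathfrak r]\subset[\mathfrak s,[\mathfrak s,\mathfrak r]]\subset[\mathfrak s,\mathfrak n]=0 .$$
So $\mathfrak s$ is an ideal. The corresponding connected normal subgroup is compact by (L3), hence trivial. Thus $\mathfrak g=\mathfrak r$, and $[\mathfrak g,\mathfrak g]$ is a central subalgebra of $\mathfrak n$. By (L1) and (L2), $[G,G]=\exp[\mathfrak g,\mathfrak g]$ is a closed vector subgroup. ∎

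A *difference* is a map $d:G^m\to G$ of the form $d(\mathbf x)=\omega(\mathbf x)\omega'(\mathbf x)^{-1}$, where $\omega\ne\omega'$ are simple words. Call it *balanced* if each letter has the same exponent ($0$ or $\pm1$) in $\omega$ as in $\omega'$.

**Lemma 7.** *The values of a balanced difference generate $[G,G]$. The values of an unbalanced difference generate $G$.*

*Proof.* In the balanced case, all values lie in $[G,G]$, and some two letters occur in opposite orders in $\omega$ and $\omega'$. Setting the other letters equal to $e$ produces every commutator.

In the unbalanced case, keep one letter whose exponents differ and set the others equal to $e$. This produces all $g^j$, $g\in G$, for some fixed $j\ne0$. These values include $\exp\mathfrak g$, which generates $G$. ∎

**Proof of Proposition 5.** In (3) we may take $L$ symmetric. Up to inversion, every element of $ZZ^{-1}\setminus\{e\}$ has one of the forms
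$$\sigma^{\pm1}y,\qquad\sigma^{2},\qquad\sigma^{\varepsilon}d(\mathbf x)\sigma^{\varepsilon'},\tag{6}$$
where $y\in Y(\mathbf x)$, $d$ is a difference, and $\varepsilon,\varepsilon'=\pm1$. We must choose $\sigma$ so that these finitely many elements avoid $L$. Any sequence that tends to $e$ or to infinity eventually avoids $L$.

A real-analytic map from the connected manifold $G^m$ to a vector space is either identically zero or nonzero on a dense open set. In each case below, we impose finitely many nonvanishing conditions of this kind on $\mathbf x$.

**Case 1: some $\xi\in\mathfrak n$ is not fixed by $\operatorname{Ad}([G,G])$.** Require
$$\operatorname{Ad}(d(\mathbf x))\xi\ne\pm\xi\quad\text{for every difference }d .$$
The condition with the plus sign holds somewhere by Lemma 7. The condition with the minus sign holds at $\mathbf x=(e,\dots,e)$. So all the conditions hold on a dense set.

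Take $\sigma=\exp(t\xi)$. For $h=d(\mathbf x)$,
$$\sigma^\varepsilon h\sigma^{\varepsilon'}=\exp(\varepsilon t\xi)\,\exp(\varepsilon't\operatorname{Ad}(h)\xi)\,h=\exp(p(t))\,h .$$
By (L1), $p:\mathbb R\to\mathfrak n$ is a polynomial, and $p'(0)=\varepsilon\xi+\varepsilon'\operatorname{Ad}(h)\xi\ne0$. So this element tends to infinity as $t\to\infty$. The elements $\sigma^{\pm1}y$ and $\sigma^2$ also tend to infinity. Hence $\mathbf x$ is switchable.

**Case 2: $V=[G,G]$ is a closed vector subgroup.** Conjugation gives a representation $\rho:G\to GL(V)$, which factors through the abelian group $G/V$. Its image is unbounded, because (ii) fails. We first arrange that some sequence $a_k\in G$ satisfies
$$\|\rho(a_k)\|\to\infty,\qquad\text{and}\qquad\|\rho(a_k)^{-1}\|\to0\ \text{ or }\ \|\rho(a_k)^{-1}\|\to\infty.\tag{7}$$

* Suppose some $\rho(a)$ has an eigenvalue of modulus $>1$. Let $V_0\subsetneq V$ be the real spectral subspace of $\rho(a)$ for the eigenvalues of modulus $\le1$. It is normal in $G$, because $\rho(G)$ is abelian. Replace $G$ and $V$ by $G/V_0$ and $V/V_0$, and take $a_k=a^k$.
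* Otherwise $|\det\rho|\equiv1$. Take any sequence with $\|\rho(a_k)\|\to\infty$. By Cramer's rule, $\|\rho(a_k)^{-1}\|\to\infty$ as well.

Pass to a subsequence along which $\rho(a_k)^{\pm1}/\|\rho(a_k)^{\pm1}\|$ converge to operators $T_\pm\ne0$. Fix $v\in V$ that is not fixed by $\rho(G)$. Require
$$T_\pm\,d(\mathbf x)\ne0\ \text{ for balanced }d,\qquad\rho(d(\mathbf x))v\ne v\ \text{ for unbalanced }d .$$
By Lemma 7 each condition holds somewhere, so all hold on a dense set.

Take $\sigma=a_k\cdot(tv)$. We choose $k$ first and $t\in\mathbb R$ afterwards. The elements (6) fall into three classes; write $h=d(\mathbf x)$.

* *The elements $\sigma^{\pm1}y$, $\sigma^2$ and $\sigma^\varepsilon h\sigma^\varepsilon$.* Their images in $G/V$ do not depend on $t$. This group is the product of a vector space and a torus, and $a_k$ tends to infinity in it by (7). So these images tend to infinity with $k$.
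* *The elements $\sigma^\varepsilon h\sigma^{-\varepsilon}$ with $d$ balanced.* They equal $\rho(a_k)^\varepsilon h\in V$, independently of $t$. By (7) and $T_\pm h\ne0$, each tends to $e$ or to infinity with $k$.
* *The elements $\sigma^\varepsilon h\sigma^{-\varepsilon}$ with $d$ unbalanced.* Fix $a=a_k$ with $k$ so large that the first two classes avoid $L$ for all $t$. Put $u=v-\rho(h)v\ne0$. Since $\rho(a^{-1}ha)=\rho(h)$,
$$\sigma h\sigma^{-1}=a\cdot(tu)\cdot ha^{-1},\qquad\sigma^{-1}h\sigma=(-tu)\cdot a^{-1}ha .$$
Both tend to infinity as $t\to\infty$.

Hence $\mathbf x$ is switchable. By Lemma 6, the two cases are exhaustive. ∎

## 5. End of the proof

Assume that (ii) fails. We show that $G$ has a symmetric non-Liouville measure of full support. Such a measure is adapted, so this completes the proof of the theorem.

**If $G$ is not amenable,** any symmetric measure of full support works, by the following classical argument. Suppose $\mu$ is Liouville, and let $P\phi(x)=\int\phi(xg)\,d\mu(g)$ on $L^\infty(G)$. Along a fixed free ultrafilter, the weak-* limit of $\frac1n\sum_{j<n}P^j\phi$ is harmonic, hence constant. Since $P$ commutes with left translations, this constant defines a left-invariant mean. This contradicts nonamenability.

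**If $G$ is amenable,** Propositions 5 and 3 give a quotient $Q=G/H$ with a measure $\mu_Q$ and a harmonic function $f$ as in Proposition 3. Take a Borel section $s:Q\to G$ and a probability measure $\kappa$ of full support on $H$. Let $\mu$ be the law of $(s(q)h)^{\pm1}$, where $q\sim\mu_Q$, $h\sim\kappa$ and the uniform sign are independent.

The measure $\mu$ is symmetric and projects to $\mu_Q$. Its support contains the coset $s(q)H$ for $\mu_Q$-almost every $q$, hence for a dense set of $q$. So its support is $G$. The pullback of $f$ is $\mu$-harmonic, is $\ge2/3$ on one nonempty open set, and is $\le1/3$ on another. Thus $\mu$ is not Liouville. ∎

**Remark.** The nilpotent criterion [BF, Theorem 1.1] follows: a connected nilpotent Lie group is Choquet–Deny if and only if $[G,[G,G]]$ is bounded. Indeed, the class of $x\in[G,G]$ lies in $[G,[G,G]]\,x$, so boundedness implies (ii). Conversely, assume (ii), and let $T$ be the largest compact subgroup. In $G/T$, each curve $t\mapsto\exp(t\xi)\,x\exp(-t\xi)$ is polynomial and bounded, hence constant. So $[G,[G,G]]\subset T$.
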